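\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\R{\mathbb R}
\newcommand\calH{\mathcal H}
\newcommand\calL{\mathcal L}
\newcommand\intd{\mathop{}\!\mathrm{d}}
\newcommand\restrict[2]{#1{\mathbin\upharpoonright}_{#2}}
\DeclareMathOperator\Div{div}
\DeclareMathOperator\dom{dom}
\DeclareMathOperator\dist{dist}
\DeclareMathOperator\diam{diam}
\DeclareMathOperator\Lip{Lip}
\DeclareMathOperator\med{med}

\title{A short proof of rectifiability from independent Alberti representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

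\begin{abstract}
Bate and Weigt proved that a set of finite $\calH^n$ measure in a complete metric space is $n$-rectifiable if it carries $n$ independent Alberti representations.
Their proof establishes a lower density bound and then appeals to a rectifiability theorem of Bate and Li.
We give a short proof that needs neither step.
We choose an arbitrary measurable right inverse of the map to $\R^n$ that witnesses independence, and show that it is Lipschitz on a set of positive measure.
Apart from basic measure theory, the only tool is the weak $(1,1)$ inequality of Calder\'on and Zygmund.
\end{abstract}

\section{Introduction}

A Borel set $E$ in a metric space is called \emph{$n$-rectifiable} when countably many Lipschitz images of subsets of $\R^n$ cover it up to an $\calH^n$-null set.
If $E$ is such a set, the images of the coordinate lines spread $\restrict{\calH^n}E$ along $n$ transversal families of curve fragments.
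A description of a measure by one family of fragments is an \emph{Alberti representation}.
Transversality is tested by a Lipschitz map $\varphi$ to $\R^n$: the representations are \emph{independent} if $\varphi$ sends the $n$ families in linearly independent directions.
Precise definitions are in Section~\ref{sec_alberti}.

This note gives a new proof of the converse, which is the main theorem of Bate and Weigt \cite[Theorem~1.1]{BW}.

\begin{theorem}\label{thm_main}
Suppose that $E$ is a Borel subset of a complete metric space $X$, that $\calH^n(E)<\infty$, and that $\restrict{\calH^n}E$ has $n$ independent Alberti representations with respect to $\varphi\colon X\to\R^n$.
Then $\calH^n$-almost all of $E$ is covered by countably many compact subsets on each of which $\varphi$ is bi-Lipschitz.
In particular, $E$ is $n$-rectifiable.
\end{theorem}

The existing proof occupies two papers.
Bate and Li \cite{BL} treat sets of positive lower density.
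They verify David's condition by an iterated grid construction, and then extend the bi-Lipschitz decomposition theorems of David \cite{David} and Semmes, using a system of dyadic cubes in $X$.
Bate and Weigt \cite{BW} prove that the lower density is always positive.
For this they refine the representations, extend fragments to curves inside small balls, prove a quantitative form of the theorem of De Philippis and Rindler \cite{DPR}, and run an induction over scales to compensate for the lack of doubling.
We know of no other proof for general $X$, and the recent note \cite{Bate26} also relies on these two papers.
For $X=\R^m$ the theorem follows from \cite{DPR} and the Besicovitch--Federer projection theorem, see \cite{Bate20}.

The proof below uses none of these results.
It never estimates the measure of a ball in $X$: all arguments involving scales take place in $\R^n$, with Lebesgue measure.

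\subsection{Consequences of Theorem~\ref{thm_main}}

The applications in \cite[Section~1.1]{BW}, to Lipschitz perturbations of purely unrectifiable sets, to metric currents and to Lipschitz differentiability spaces, use only the statement of the theorem.
The density bound, which is the principal step in \cite{BW}, now comes last and follows from the Lebesgue density theorem in $\R^n$.

\begin{corollary}\label{cor_density}
In the setting of Theorem~\ref{thm_main}, $\calH^n$-almost every $x\in E$ satisfies $\liminf_{r\to0}r^{-n}\calH^n(E\cap B(x,r))>0$.
\end{corollary}

\subsection{Ideas of the proof}

Let $\mu$ be a finite measure with $n$ independent Alberti representations and let $g\colon X\to[0,1]$ be Lipschitz.
Integration by parts along the fragments shows that $u=\varphi_\#(g\mu)$ solves
\begin{equation}\label{eq_pde}
\nabla u=\Div F+h
\end{equation}
for measures $F$ and $h$, where $F$ is dominated by a small measure that \emph{does not depend on $g$} (Lemma~\ref{lem_parts}).
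Solutions of \eqref{eq_pde} obey a weak Poincar\'e inequality (Lemma~\ref{lem_poincare}), which we use twice.

First, taking $g=1$ shows that $\varphi$ maps any compact $K\subset E$ of positive measure onto a set of positive Lebesgue measure.
Choose any Borel right inverse $f\colon\varphi(K)\to K$ of $\varphi$.
Lipschitz maps increase $\calH^n$ by at most a constant factor, so the image of Lebesgue measure under $f$ is absolutely continuous with respect to $\restrict{\calH^n}E$.
It therefore has the same Alberti representations.
Second, we apply the inequality to this new measure, with $g$ a truncated distance function.
It shows that two substantial subsets of a ball of radius $r$ in $\R^n$ have images under $f$ at distance $\lesssim r$.
Summing over scales, $f$ is Lipschitz on a set of positive measure.

Several ingredients have a history.
Lemma~\ref{lem_poincare} is a quantitative version of Allard's strong constancy lemma \cite{Allard}.
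Inverting \eqref{eq_pde} with the weak $(1,1)$ inequality is the method of \cite{Allard,DPR}, also used in \cite[Section~2.2]{BW}.
Proposition~\ref{prop_ac} is due to De Philippis, Marchese and Rindler \cite{DMR}, building on \cite{DPR}; we reprove it in a few lines.
Averaging the tangents of a representation, and closing the gaps of fragments to control a divergence, are familiar from Schioppa \cite{Schioppa} and Alberti and Marchese \cite{AM}.
Deducing rectifiability from a Lipschitz estimate for the fibres of a map to $\R^n$ is in the spirit of the slicing argument of Ambrosio and Kirchheim \cite{AK}, and the final summation is the usual telescoping argument for Poincar\'e inequalities \cite{HK}.
What we add is the passage to a right inverse, together with the uniformity in $g$ that makes such an inverse Lipschitz (Proposition~\ref{prop_section}).

Section~\ref{sec_prelim} contains the definitions and the Poincar\'e inequality, Section~\ref{sec_parts} derives \eqref{eq_pde}, and Section~\ref{sec_main} proves the theorem.

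\section{Preliminaries}\label{sec_prelim}

Balls are closed, and $3B$ is the ball concentric with $B$ of three times the radius.
We normalise $\calH^n$ to agree with Lebesgue measure $\calL^n$ on $\R^n$.
A measure $F$ has variation measure $|F|$ and total mass $\|F\|$, and matrices carry the Hilbert--Schmidt norm.
Constants implicit in $\lesssim$ depend only on $n$.

\subsection{Alberti representations}\label{sec_alberti}

Let $(X,d)$ be a metric space.
We use the definitions of \cite[Section~2.1]{BW}.

\begin{definition}
A \emph{curve fragment} is a $1$-Lipschitz map $\gamma$ from a nonempty compact set $\dom\gamma\subset[0,1]$ to $X$.
The space $\Gamma(X)$ of fragments is metrised by the Hausdorff distance of graphs.
A finite Borel measure $\eta$ on $\Gamma(X)$, concentrated on injective fragments, is an \emph{Alberti representation} of a finite Borel measure $\mu$ on $X$ if
\[
\mu\ll\int_{\Gamma(X)}\restrict{\calH^1}{\gamma(\dom\gamma)}\intd\eta(\gamma).
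\]
\end{definition}

\begin{definition}\label{def_independent}
A \emph{cone} is a set $\{v\in\R^n:\langle v,e\rangle\geq\alpha|v|\}$ with $|e|=1$ and $0<\alpha\leq1$.
Cones $C_1,\dots,C_n$ are \emph{independent} if every choice of $v_i\in C_i\setminus\{0\}$ is a basis of $\R^n$.

Let $\varphi\colon X\to\R^n$ be $1$-Lipschitz.
Alberti representations $\eta_1,\dots,\eta_n$ are \emph{independent with respect to $\varphi$} if $X$ is a countable union of Borel sets $X_k$, each equipped with independent cones $C_1^k,\dots,C_n^k$, such that
\[
(\varphi\circ\gamma)'(t)\in C_i^k\setminus\{0\}
\]
for all $i$ and $k$, for $\eta_i$-a.e.\ $\gamma$ and for a.e.\ $t\in\gamma^{-1}(X_k)$.
\end{definition}

Any Lipschitz $\varphi$ can be rescaled to be $1$-Lipschitz without changing the cones.
Allowing $\alpha\leq0$ makes no difference either, see Remark~\ref{rem_cones}.
It is immediate from the definitions that independent representations of $\mu$ are also independent representations of every finite measure $\mu'\ll\mu$.

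The set $D=\{(\gamma,t):t\in\dom\gamma\}$ is closed in $\Gamma(X)\times[0,1]$, and the evaluation map $\pi(\gamma,t)=\gamma(t)$ is continuous on $D$.
Given an $L$-Lipschitz $\psi\colon X\to\R$, McShane's formula
\begin{equation}\label{eq_mcshane}
(\gamma,t)\mapsto\min_{s\in\dom\gamma}\bigl(\psi(\gamma(s))+L|t-s|\bigr)
\end{equation}
extends $\psi\circ\pi$ to a continuous function on $\Gamma(X)\times[0,1]$ that is $L$-Lipschitz in $t$.
Its $t$-derivative, taken to be $0$ where it does not exist, is Borel.
Since $[0,1]$ is second countable, the Borel $\sigma$-algebra of $\Gamma(X)\times[0,1]$ is the product $\sigma$-algebra, so Fubini's theorem applies whether or not $X$ is separable.

\subsection{A weak Poincar\'e inequality}

Fix a smooth radial $\chi\geq0$ supported in $B(0,1)\subset\R^n$ with $\int\chi=1$, and put $\chi_r=r^{-n}\chi(\cdot/r)$.
For a finite measure $u$ on $\R^n$ let $u^a$ be the density of its absolutely continuous part.
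By the Lebesgue differentiation theorem, $u*\chi_r\to u^a$ almost everywhere as $r\to0$.

Let $N$ be the fundamental solution of the Laplacian on $\R^n$.
The Calder\'on--Zygmund inequality states that
\begin{equation}\label{eq_cz}
\theta\,\calL^n(\{|\partial_j\partial_k(N*\psi)|>\theta\})\lesssim\|\psi\|_1
\qquad\text{for all }\psi\in C_c^\infty(\R^n),\ \theta>0.
\end{equation}
See \cite[Theorem~6.2.7]{Grafakos}, applied to the multiplier $\xi_j\xi_k/|\xi|^2$.

In what follows $u$, $F$ and $h$ take values in $\R$, $\R^{n\times n}$ and $\R^n$ respectively, and \eqref{eq_pde} means that $\partial_ju=\sum_k\partial_kF_{jk}+h_j$ in the sense of distributions for each $j$.

\begin{lemma}\label{lem_poincare}
There is a constant $M=M(n)$ such that, whenever finite measures $u,F,h$ on $\R^n$ satisfy \eqref{eq_pde},
\[
\theta\,\calL^n\bigl(\{z\in B:|u^a(z)-(u*\chi_r)(y)|\geq\theta\}\bigr)
\leq M\bigl(|F|(3B)+r|h|(3B)\bigr)
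\]
for every ball $B=B(y,r)$ and every $\theta>0$.
\end{lemma}

\begin{proof}
By translating and scaling we may assume that $B=B(0,1)$.
Put $m=|F|(3B)+|h|(3B)$.
For $0<\delta<1$ let $u^\delta$, $F^\delta$ and $h^\delta$ be the convolutions of $u$, $\restrict F{3B}$ and $\restrict h{3B}$ with $\chi_\delta$.
Then
\[
\nabla u^\delta=\Div F^\delta+h^\delta\ \text{ on }B(0,2),
\qquad
\|F^\delta\|_1+\|h^\delta\|_1\leq m.
\]
The function $\Psi=N-N*\chi$ vanishes outside $B$, by the mean value property of harmonic functions.
Thus $\nabla\Psi$ is integrable and supported in $B$, and $\Delta\Psi=\delta_0-\chi$.
On $B$ we therefore have
\begin{align*}
u^\delta-u^\delta*\chi
&=\sum_j\partial_j\Psi*\partial_ju^\delta\\
&=\sum_{j,k}\partial_j\partial_k\bigl(N*(F_{jk}^\delta-\chi*F_{jk}^\delta)\bigr)+\sum_j\partial_j\Psi*h_j^\delta.
\end{align*}
In the last line, \eqref{eq_cz} applies to the first sum, and the second sum has $L^1$ norm $\lesssim m$.
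Also on $B$,
\[
|\nabla(u^\delta*\chi)|=|\chi*(\Div F^\delta+h^\delta)|\lesssim m,
\]
so that $|u^\delta*\chi-(u^\delta*\chi)(0)|\lesssim m$ there.
These three bounds and Chebyshev's inequality give
\[
\theta\,\calL^n\bigl(\{z\in B:|u^\delta(z)-(u^\delta*\chi)(0)|>\theta/2\}\bigr)\lesssim m.
\]
As $\delta\to0$ we have $u^\delta\to u^a$ almost everywhere and $(u^\delta*\chi)(0)\to(u*\chi)(0)$.
Fatou's lemma finishes the proof.
\end{proof}

\section{Integration by parts along fragments}\label{sec_parts}

We write the integral of a gradient against $\mu$ as a sum of weighted integrals of derivatives along fragments.
The weights are merely integrable.
They account at once for the gaps in the fragments, for their directions, and for the density of $\mu$ with respect to each representation.
A single $L^1$ approximation of the weights then allows us to integrate by parts.

\begin{lemma}\label{lem_parts}
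Let $\mu$ be a finite Borel measure on a metric space $X$ with $n$ independent Alberti representations with respect to $\varphi$, and let $\varepsilon>0$.
There are finite measures $\rho,\sigma\geq0$ on $\R^n$, with $\|\rho\|<\varepsilon$, that have the following property.
For every Lipschitz $g\colon X\to[0,1]$, the measure $u=\varphi_\#(g\mu)$ satisfies \eqref{eq_pde} for some $F$ and $h$ with
\[
|F|\leq\rho,\qquad|h|\leq(1+\Lip g)\,\sigma.
\]
\end{lemma}

\begin{proof}
Apply \eqref{eq_mcshane} to each coordinate of $\varphi$, with $L=1$, to obtain a map $\bar\varphi\colon\Gamma(X)\times[0,1]\to\R^n$, and put $v=\partial_t\bar\varphi$.
Then $|v|\leq\sqrt n$, and for each $\gamma$ we have $v(\gamma,t)=(\varphi\circ\gamma)'(t)$ for a.e.\ $t\in\dom\gamma$.
Let $\eta_1,\dots,\eta_n$ be the representations and set
\[
Q_i=\eta_i\times\restrict{\calL^1}{[0,1]},\qquad\lambda_i=\pi_\#(\restrict{Q_i}D).
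\]
Fragments map null sets to $\calH^1$-null sets, so $\mu\ll\lambda_i$ for each $i$.

\emph{The weights.}
By the Radon--Nikodym theorem there are Borel functions $\tau_i\colon X\to\R^n$ and $s_i\colon X\to[0,\infty)$ with
\[
\pi_\#(v\,\restrict{Q_i}D)=\tau_i\lambda_i,\qquad\pi_\#(|v|\,\restrict{Q_i}D)=s_i\lambda_i,\qquad|\tau_i|\leq s_i.
\]
If $e$ and $\alpha$ are the parameters of the cone $C_i^k$, then $\langle v,e\rangle\geq\alpha|v|>0$ holds $Q_i$-a.e.\ on $\pi^{-1}(X_k)$.
Hence $\langle\tau_i,e\rangle\geq\alpha s_i>0$, and so $\tau_i\in C_i^k\setminus\{0\}$, at $\lambda_i$-a.e.\ point of $X_k$.
It follows that $\tau_1,\dots,\tau_n$ is a basis of $\R^n$ at $\mu$-a.e.\ point.
Let $\tau_1^*,\dots,\tau_n^*$ be the dual basis, so that $\xi=\sum_i\langle\xi,\tau_i\rangle\tau_i^*$ for all $\xi\in\R^n$.

Fix $\delta>0$ with $\sqrt n(n+1)\delta<\varepsilon$.
Choose a Borel set $Y$ with $\mu(X\setminus Y)<\delta$ on which all the $\tau_i^*$ are defined and bounded.
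Put
\[
a_i=1_Y\frac{\intd\mu}{\intd\lambda_i}\,\tau_i^*\in L^1(\lambda_i;\R^n),
\]
and let $w_i\in L^1(Q_i;\R^n)$ equal $a_i\circ\pi$ on $D$ and $0$ elsewhere.
Finite sums of functions $1_Z(\gamma)\beta(t)$, with $Z$ Borel and $\beta\in C_c^\infty((0,1);\R^n)$, are dense in $L^1(Q_i;\R^n)$.
Choose such a sum $\tilde w_i$ with $\int|w_i-\tilde w_i|\intd Q_i<\delta$, and define
\begin{align*}
\rho&=\sqrt n\,\Bigl(\varphi_\#(\restrict\mu{X\setminus Y})+\sum_i\bar\varphi_\#(|w_i-\tilde w_i|\,Q_i)\Bigr),\\
\sigma&=\sum_i\bar\varphi_\#\bigl((|\tilde w_i|+|\partial_t\tilde w_i|)\,Q_i\bigr).
\end{align*}
Both measures are finite, and $\|\rho\|<\varepsilon$.

\emph{The equation.}
Given $g$, let $\bar g$ be the minimum of $1$ and the extension \eqref{eq_mcshane} of $g$ with $L=\Lip g$.
Then $0\leq\bar g\leq1$, $|\partial_t\bar g|\leq\Lip g$, and $\bar g=g\circ\pi$ on $D$.
For $\zeta\in C_c^\infty(\R^n)$, the definitions of $a_i$ and $\tau_i$ give
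\[
\int_Yg\,\nabla\zeta(\varphi)\intd\mu
=\sum_i\int g\,a_i\langle\nabla\zeta(\varphi),\tau_i\rangle\intd\lambda_i
=\sum_i\int\bar g\,w_i\langle\nabla\zeta(\bar\varphi),v\rangle\intd Q_i.
\]
Now $\langle\nabla\zeta(\bar\varphi),v\rangle=\partial_t(\zeta\circ\bar\varphi)$ almost everywhere.
We split $w_i=(w_i-\tilde w_i)+\tilde w_i$ and integrate the second part by parts in $t$.
There are no boundary terms, so
\begin{align*}
\int\nabla\zeta\intd u
&=\int_{X\setminus Y}g\,\nabla\zeta(\varphi)\intd\mu
+\sum_i\int\bar g\,(w_i-\tilde w_i)\langle\nabla\zeta(\bar\varphi),v\rangle\intd Q_i\\
&\qquad-\sum_i\int\zeta(\bar\varphi)\,\partial_t(\bar g\tilde w_i)\intd Q_i.
\end{align*}
This is \eqref{eq_pde} with
\begin{align*}
F&=\operatorname{Id}\,\varphi_\#(g\,\restrict\mu{X\setminus Y})+\sum_i\bar\varphi_\#\bigl(\bar g\,(w_i-\tilde w_i)\otimes v\;Q_i\bigr),\\
h&=\sum_i\bar\varphi_\#\bigl(\partial_t(\bar g\tilde w_i)\,Q_i\bigr).
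\end{align*}
The bounds on $|F|$ and $|h|$ follow from those on $v$, $\bar g$ and $\partial_t\bar g$.
\end{proof}

\begin{remark}\label{rem_cones}
The formula for cones in \cite{BW} also permits $\alpha\leq0$.
Such a set contains a closed half space, so for $n\geq2$ it belongs to no independent family.
For $n=1$ the only additional cone is $\R$.
To cover that case, take $\tau_1=s_1$ in the proof above and multiply $w_1$ by the sign of $v$.
\end{remark}

\section{The main argument}\label{sec_main}

Lemma~\ref{lem_parts} gives no control on the size of $\sigma$ as $\varepsilon\to0$.
This does no harm, because $h$ enters Lemma~\ref{lem_poincare} with a factor $r$, and we always choose $r$ after $\varepsilon$.
We first apply the two lemmas with $g=1$.

\begin{proposition}\label{prop_ac}
If a finite Borel measure $\mu$ on a metric space has $n$ independent Alberti representations with respect to $\varphi$, then $\varphi_\#\mu\ll\calL^n$.
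\end{proposition}

\begin{proof}
Let $Z\subset\R^n$ be a Borel null set and let $u=\varphi_\#(\restrict\mu{\varphi^{-1}(Z)})$, so that $u^a=0$.
We must show that $u=0$.
Given $\varepsilon>0$, apply Lemma~\ref{lem_parts} to $\restrict\mu{\varphi^{-1}(Z)}$ with $g=1$.
Lemma~\ref{lem_poincare} with $\theta=(u*\chi_r)(y)$, whenever this number is positive, gives
\[
(u*\chi_r)(y)\,\calL^n(B(0,r))\leq M(\rho+r\sigma)(B(y,3r))
\qquad\text{for all }y\in\R^n,\ r>0.
\]
Integrating in $y$, we obtain $\|u\|\leq3^nM(\varepsilon+r\|\sigma\|)$.
Let $r\to0$ and then $\varepsilon\to0$.
\end{proof}

In the second application $g$ depends on the ball under consideration.
Since $\rho$ and $\sigma$ do not depend on $g$, the good centres can be chosen in advance.

\begin{proposition}\label{prop_section}
Let $X$ be a metric space and let $\varphi\colon X\to\R^n$ be $1$-Lipschitz.
Let $A\subset\R^n$ be compact with $\calL^n(A)>0$, and let $f\colon A\to X$ be continuous with $\varphi\circ f=\operatorname{id}_A$.
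Suppose that $\mu=f_\#(\restrict{\calL^n}A)$ has $n$ independent Alberti representations with respect to $\varphi$.
Then $f$ is Lipschitz on a compact set $G\subset A$ with $\calL^n(G)>0$.
\end{proposition}

\begin{proof}
Put $\kappa=2^{-n-5}/M$ and take $\rho,\sigma$ from Lemma~\ref{lem_parts} with $\varepsilon=3^{-n}\kappa\calL^n(A)$.
Then $\rho^a<3^{-n}\kappa$ on a subset of $A$ of positive measure, and $\sigma^a$ is finite almost everywhere.
By the Lebesgue differentiation theorem there are therefore $\Lambda,r_0>0$ and a compact $G\subset A$ of positive measure such that
\begin{equation}\label{eq_good}
\calL^n(A\cap B)\geq\tfrac12\calL^n(B),\qquad
\rho(3B)\leq\kappa\calL^n(B),\qquad
\sigma(3B)\leq\Lambda\calL^n(B)
\end{equation}
for every ball $B$ with centre in $G$ and radius in $(0,r_0]$.
Call these balls \emph{good}.
After shrinking $r_0$ and then $G$, we may assume that $r_0\Lambda\leq\kappa$ and $\diam G\leq r_0/2$.
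Put $L=\Lambda/\kappa$.

\emph{One scale.}
Let $B$ be a good ball of radius $r$, and let $S,S'\subset A\cap B$ be Borel sets, each of measure at least $2^{-n-2}\calL^n(B)$.
We claim that
\begin{equation}\label{eq_close}
\dist(f(S),f(S'))\leq Lr.
\end{equation}
Suppose not.
Then the function
\[
g=\min\Bigl\{1,\frac{\dist(\,\cdot\,,f(S))}{Lr}\Bigr\}
\]
equals $0$ on $f(S)$ and $1$ on $f(S')$, and $\Lip g\leq1/(Lr)$.
Because $\varphi\circ f$ is the identity, $u=\varphi_\#(g\mu)$ equals $(g\circ f)\,\restrict{\calL^n}A$.
Its density is $0$ on $S$ and $1$ on $S'$, so it differs from any given constant by at least $1/2$ throughout one of these two sets.
Lemma~\ref{lem_poincare} with $\theta=1/2$, Lemma~\ref{lem_parts} and \eqref{eq_good} now give
\begin{align*}
2^{-n-3}\calL^n(B)
&\leq M\Bigl(\rho(3B)+r\Bigl(1+\frac1{Lr}\Bigr)\sigma(3B)\Bigr)\\
&\leq M\Bigl(\kappa+r\Lambda+\frac\Lambda L\Bigr)\calL^n(B)
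\leq3\cdot2^{-n-5}\calL^n(B).
\end{align*}
This contradiction proves \eqref{eq_close}.

\emph{All scales.}
Fix distinct $y,y'\in G$ and define $p(z)=d(f(z),f(y))$ for $z\in A$.
For a good ball $B$ let $\med(B)$ be a median of $p$ on $A\cap B$.
By \eqref{eq_good}, the sets $\{p\leq\med(B)\}$ and $\{p\geq\med(B)\}$ both meet $A\cap B$ in measure at least $\calL^n(B)/4$.
If $B'\subset B$ are good balls of radii $r/2$ and $r$, then
\begin{equation}\label{eq_medians}
|\med(B)-\med(B')|\leq Lr.
\end{equation}
Indeed, if $\med(B')\leq\med(B)$, apply \eqref{eq_close} to
\[
S=\{z\in A\cap B':p(z)\leq\med(B')\},\qquad
S'=\{z\in A\cap B:p(z)\geq\med(B)\},
\]
and note that $d(f(z),f(z'))\geq p(z')-p(z)\geq\med(B)-\med(B')$ for $z\in S$ and $z'\in S'$.
In the other case, reverse the inequalities defining $S$ and $S'$.

Let $s=|y-y'|$ and $B_0=B(y,2s)$.
For each $z\in\{y,y'\}$,
\[
B_0\supset B(z,s)\supset B(z,s/2)\supset\cdots
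\]
is a chain of good balls in which the radius halves at each step.
Since $p$ is continuous, the medians along this chain converge to $p(z)$.
Summing \eqref{eq_medians} gives $|\med(B_0)-p(z)|\leq4Ls$.
Therefore
\[
d(f(y),f(y'))=p(y')-p(y)\leq8L|y-y'|.\qedhere
\]
\end{proof}

It remains to produce a right inverse to which Proposition~\ref{prop_section} applies.
This is where we use that the measure is $\calH^n$.

\begin{proof}[Proof of Theorem~\ref{thm_main}]
Let $K\subset E$ be compact with $\calH^n(K)>0$.
We show that $\varphi$ is bi-Lipschitz on a compact subset of $K$ of positive $\calH^n$ measure.

Proposition~\ref{prop_ac}, applied to $\restrict{\calH^n}E$, gives $\calL^n(\varphi(K))>0$.
Let $q$ be a continuous map from the Cantor set $P\subset[0,1]$ onto $K$.
The function
\[
\ell(y)=\min\{t\in P:\varphi(q(t))=y\},\qquad y\in\varphi(K),
\]
has compact sublevel sets and so is Borel.
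By Lusin's theorem it is continuous on a compact set $A\subset\varphi(K)$ of positive measure.
Then $f=q\circ\ell\colon A\to K$ is continuous and $\varphi\circ f=\operatorname{id}_A$.

For every Borel $Z\subset X$ we have $f^{-1}(Z)\subset\varphi(Z\cap K)$.
Since $\varphi$ is $1$-Lipschitz, it follows that
\begin{equation}\label{eq_dominated}
\calL^n(f^{-1}(Z))\leq\calH^n(Z\cap K).
\end{equation}
Thus $f_\#(\restrict{\calL^n}A)\leq\restrict{\calH^n}E$, and the smaller measure inherits the $n$ independent Alberti representations.
By Proposition~\ref{prop_section}, $f$ is Lipschitz on a compact $G\subset A$ of positive measure.
Hence $\varphi$ is bi-Lipschitz on the compact set $f(G)\subset K$, and $\calH^n(f(G))\geq\calL^n(G)>0$ by \eqref{eq_dominated}.

Now consider all countable unions of compact subsets of $E$ on which $\varphi$ is bi-Lipschitz, and choose one, $U$, of maximal $\calH^n$ measure.
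Since $\calH^n(E)<\infty$, the set $E$ is separable.
Its closure is complete, so $\restrict{\calH^n}E$ is inner regular with respect to compact sets.
If $\calH^n(E\setminus U)$ were positive, we could apply the above to a compact $K\subset E\setminus U$ and increase the measure of $U$.
Hence $\calH^n(E\setminus U)=0$.
The inverses of $\varphi$ on the pieces of $U$ are the Lipschitz maps required for rectifiability.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor_density}]
Let $K\subset E$ be one of the compact sets from Theorem~\ref{thm_main}, and suppose that the inverse of $\varphi|_K$ is $L$-Lipschitz.
For $x\in K$ and $r>0$,
\[
\calH^n(E\cap B(x,r))\geq\calL^n\bigl(\varphi(K\cap B(x,r))\bigr)\geq\calL^n\bigl(\varphi(K)\cap B(\varphi(x),r/L)\bigr).
\]
The conclusion therefore holds whenever $\varphi(x)$ is a density point of $\varphi(K)$.
The remaining points of $K$ form a Lipschitz image of a Lebesgue null set, which is $\calH^n$-null.
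\end{proof}

\end{document}
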